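\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gu}{\mathfrak u}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\underline}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\lx}{\langle}
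\newcommand{\rx}{\rangle}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}
\title[A converse to the exchange construction]
{A converse to the exchange construction\\ for dynamical quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every dynamical twist of a complex reductive group, over any
torus and with arbitrary dependence on the dynamical variable, arises from the
exchange construction. It is the fusion twist for Verma modules over a central
extension of a Lie subalgebra, with coefficients in a non-dynamical twist, and
these data are unique. This determines the involutive solutions of
$\mathrm{GL}(n)$ type to the quantum dynamical Yang--Baxter equation,
explicitly when the weights are distinct and in terms of non-dynamical
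solutions in general. We deduce that, at $q=1$, the exchange quantum groups of
Etingof and Varchenko are the only self-dual dynamical quantum groups attached
to a simple group and a non-trivial torus.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical quantum groups are built from solutions to the quantum dynamical
Yang--Baxter (QDYB) equation \cite{ev2}. Those which have the representation
theory of a reductive group $G$ come from dynamical twists, and one mechanism
accounts for the standard examples. This is the exchange construction of
Etingof and Varchenko \cite{ev3}, which reads off a twist from compositions of
intertwiners between Verma modules. It was extended to other graded Lie
algebras and to non-commutative coefficients in \cite{al,dm,ee}.

Rosengren \cite{r} proved that the exchange quantum group of $\mathrm{SL}(2)$
is self-dual, in the sense that its cobraiding is essentially non-degenerate.
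He emphasized that this remains true at $q=1$, where the $R$-matrix is rational
and involutive. One would like to know which dynamical quantum groups share
this property, and for that one needs to know all dynamical twists. The aim of
the present paper is to determine them at $q=1$, for every $G$ and every
dynamical torus $S\subseteq G$.

Earlier classifications are of three kinds. Classical dynamical $r$-matrices
over a Cartan subalgebra were found in \cite{ev1}. Formal twists, which are
power series in a deformation parameter, were studied by Xu \cite{x} and
Calaque \cite{c}. Without a deformation parameter, the results concern type A.
Hecke $R$-matrices on $\C^n$ with linearly independent weights were classified
in \cite{ev2}. Recently Hoshino \cite{h} classified the module categories over
$\mathcal U_q(\mathrm{sl}(n))$ with the fusion rules of a Levi subgroup, and
also discussed $q=1$.

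Our main result, Theorem \ref{main}, says that \emph{every} dynamical twist is
an exchange twist. We assume neither a deformation parameter nor any regularity
in the dynamical variable. The Verma modules have to be taken over a central
extension $\gk$ of a subalgebra of $\g$, which need not be reductive. Their
highest weight is a quantum moment map for an ordinary twist of $Z_G(S)/S$. The
data are uniquely determined by the twist.

If $S$ contains a regular element, the ordinary twist is just a bicharacter and
the answer is explicit. In particular, every twist is then gauge equivalent to
a rational function of the dynamical variable (Corollary \ref{reg}). If $S$ is
a maximal torus, the twists correspond bijectively to pairs of a closed root
subsystem and a non-integral weight (Corollary \ref{car}). Finally, for simple
$G$ and any $S\neq 1$, the quantum group is self-dual if and only if $S$ is
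maximal and the twist is the one of \cite{ev3} (Theorem \ref{sd}). We do not
classify ordinary twists. The case $S=1$, which is the subject of
\cite[\S 7]{eg} and \cite{g}, is an input to our theorem.

The paper is organized as follows. In \S 2 we fix the terminology. In \S 3 we
describe the exchange construction in the required generality and state the
theorem, which is proved in \S 4. There we first bring an arbitrary twist to a
canonical triangular form. The idea of testing a tensor functor on highest and
lowest weight vectors goes back to Kazhdan and Lusztig; cf.\ its use for
invariant cocycles in \cite{nt}. From the triangular form we recover a Verma
module with its intertwiners, and $\gk$ appears as its Lie algebra of
symmetries. The applications are given in \S 5.

\section{Preliminaries}

\subsection{Dynamical twists}

Throughout, $G$ is a connected complex reductive group, $S\subseteq G$ is a
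torus and $\La$ is the character lattice of $S$. Representations are rational
and finite-dimensional. Functors are extended to unions of such
representations, for instance enveloping algebras, by direct limits.

Let $\cV$ be the category of families $X=(X_{\la\mu})_{\la,\mu\in\La}$ of
vector spaces, with the tensor product
$$(X\ot Y)_{\la\nu}=\bigoplus_\mu X_{\la\mu}\ot Y_{\mu\nu}$$
and the unit $\one_{\la\mu}=\delta_{\la\mu}\C$. We say that $X_{\la\mu}$ has
\emph{weight} $\la-\mu$. An object with finitely many weights and
finite-dimensional components has duals.

\begin{definition}
A dynamical twist of $G$ over $S$ is a linear tensor functor
$F:\,\Rep G\rightarrow\cV$ such that $\dim F(V)_{\la\mu}=\dim V[\la-\mu]$,
where $V[\beta]$ denotes a weight space for $S$. Two twists are gauge
equivalent if they are isomorphic as tensor functors.
\end{definition}

If we identify $F(V)_{\la\mu}$ with $V[\la-\mu]$, naturally in $V$, the tensor
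structure becomes a natural family of invertible operators $J_{V,W}(\la)$ of
weight zero on $V\ot W$, satisfying
$$J_{U\ot V,W}(\la)\,J_{U,V}(\la+h^{(3)})=J_{U,V\ot W}(\la)\,J_{V,W}(\la).$$
Up to the sign of $\la$, this is the twist equation of \cite{ev3}. A
meromorphic solution restricts to a twist in our sense on every coset of $\La$
outside a countable union of hypersurfaces. Our results thus apply to it coset
by coset.

We will use the following standard fact. Let $F$, $F'$ be tensor functors from
a rigid category to $\cV$, and let $X\in\cV$.
\begin{equation}\label{rig}
\parbox{0.82\textwidth}{\emph{A family
$\Phi_V:\,X\ot F(V)\rightarrow F'(V)\ot X$ which is natural, unital and
multiplicative in $V$ consists of isomorphisms.}}
\end{equation}
The inverse of $\Phi_V$ is obtained from $\Phi_{V^\ast}$ by duality.

\subsection{The cobraiding}

Let $H$ be a linear algebraic group and $F:\,\Rep H\rightarrow\cV$ an exact
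tensor functor. Such a functor is faithful. We write
$$c:\,F(V)\ot F(W)\rightarrow F(W)\ot F(V)$$
for the image of the flip. For a dynamical twist, $c$ is the flip composed with
$R=J_{21}^{-1}J$, which solves the QDYB equation and satisfies $R_{21}R=1$.

We call a subobject $N\subseteq F(V)$ \emph{stable} if
$c(N\ot F(W))\subseteq F(W)\ot N$ for all $W$. By \eqref{rig}, equality then
holds. It suffices to test this on a class of modules $W$ of which all others
are subquotients. We call $F$ \emph{minimal} if every stable subobject is the
image of a submodule. By considering graphs, we see that every morphism
$F(V)\rightarrow F(V')$ commuting with $c$ then comes from $\Rep H$.

The dynamical quantum group of a twist $F$ of $G$ is
$$A_F=\bigoplus_{V\text{ irreducible}}\ \bigoplus_{\la,\mu,\la',\mu'}
F(V)_{\la\mu}^\ast\ot F(V)_{\la'\mu'}.$$
It is the Hopf algebroid of \cite{ev3} with both dynamical variables confined
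to $\La$. The cobraiding of \cite[\S 3]{r} pairs matrix elements of $V$ and $W$
to the corresponding matrix elements of $c$. We call $F$ \emph{self-dual} if
this pairing is non-degenerate. (The radical computed in \cite[\S 4.4]{r} comes
from values of the two variables in different cosets, and so does not occur
here.) The pairing makes $F(V)$ an $A_F$-module, whose submodules are the
stable subobjects. By the density theorem, $F$ is self-dual if and only if the
modules $F(V)$, $V$ irreducible, are simple and pairwise non-isomorphic. In
other words, self-dual means the same as minimal.

The next lemma adapts the support theorem for ordinary twists; cf.\
\cite{eg} and \cite[\S 2.2]{g}.

\begin{lemma}\label{sup}
Let $L$ be a reductive group containing $S$ in its center, and let $F$ be a
dynamical twist of $L$ over $S$. Then $F$ is the composition of restriction to
a closed subgroup $H\supseteq S$ and a minimal exact tensor functor
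$\Rep H\rightarrow\cV$. The pair is unique up to isomorphism and conjugation
by $L$.
\end{lemma}

\begin{proof}
Consider the objects $X\in\cV$ with finitely many weights and
finite-dimensional components, equipped with natural multiplicative
isomorphisms $X\ot F(E)\rightarrow F(E)\ot X$. They form a rigid abelian tensor
category. Its unit has only scalar endomorphisms, since the weights of
$L$-modules generate $\La$. Let $\mathcal Z$ be the full subcategory of
subquotients of the objects $(F(E),c)$. Since $c^2=1$, the map $c$ preserves
stable subobjects in both variables, and induces a symmetric braiding on
$\mathcal Z$.

Every object of $\mathcal Z$ has a vanishing exterior power. By Deligne's
theorem \cite[Th\'eor\`eme 7.1]{d}, a symmetric tensor category in
characteristic zero with this property is Tannakian. As $\mathcal Z$ is
finitely generated and $\C$ is algebraically closed, $\mathcal Z\simeq\Rep H$.
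Every object is a subquotient of some $F(E)$, so the symmetric functor
$\Rep L\rightarrow\mathcal Z$ is restriction along a closed embedding, unique
up to conjugation. The grading of $\mathcal Z$ by weights shows that
$S\subseteq H$. The forgetful functor $\mathcal Z\rightarrow\cV$ is minimal by
construction. Any other minimal factorization also identifies its source with
$\mathcal Z$.
\end{proof}

\subsection{Tops and bottoms}\label{tb}

From now on, $L=Z_G(S)$. We fix a cocharacter $\gamma$ of $S$ with centralizer
$L$, and call $\lx\beta,\gamma\rx$ the \emph{degree} of a weight $\beta$. This
grades all representations and all objects of $\cV$. We write $V_a$ for the
part of $V$ of degree $a$. Let
$$\g=\gu_-\oplus\gl\oplus\gu_+,\qquad U_\pm=U(\gu_\pm).$$
We let $U(\g)$ act on the right by $vx=-xv$, $x\in\g$. For a graded subalgebra
$\gk_+\subseteq\gu_+$, the graded dual $U(\gk_+)^\ast$ is a left module by
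$(z\xi)(x)=\xi(xz)$. We view $V\ot U(\gk_+)^\ast$ as a space of maps
$U(\gk_+)\rightarrow V$.

Let $\cD\subseteq\Rep L$ consist of the modules $V^{\gu_+}$, $V\in\Rep G$. It
is closed under tensor products. For $E\in\cD$, let $V(E)$ be the $G$-module
with $V(E)^{\gu_+}=E$. If $E$ is homogeneous, it is the part of highest degree
of $V(E)$, which we call the \emph{top}. We write $\iota$ and $\pi$ for the
inclusion of and the projection onto the top. Similarly, $E^\ast$ is the
\emph{bottom} of $V(E)^\ast$. The \emph{depth} of a vector is the distance in
degree from the top or bottom. In $U_\pm$ and $U_+^\ast$, it is the distance
from $0$.

Let $\theta=\det\gu_+$ and $A_N=V(\theta^N)$. For any $L$-module $E$, we have
$E\ot\theta^N\in\cD$ when $N$ is large. The action maps
\begin{equation}\label{free}
U_-\ot\theta^N\rightarrow A_N,\qquad \theta^{-N}\ot U_+\rightarrow A_N^\ast
\end{equation}
are surjective, and bijective in depth at most $N$. Fix a $G$-module $V$ and
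$L$-modules $D$, $D'$, and put $E=D\ot\theta^N$, $E'=D'\ot\theta^N$. Then,
for large $N$, restriction is a bijection
\begin{equation}\label{prv}
\Hom_G(V(E)\ot V(E')^\ast,V)\simeq\Hom_L(E\ot E'^\ast,V).
\end{equation}
Indeed, this holds exactly for generalized Verma modules, and the relations
defining $V(E)$ and $V(E')^\ast$ lie at a depth that tends to infinity with
$N$.

Finally, a tensor functor $F:\,\cD\rightarrow\cV$ for which $F(\theta)$ is
invertible has an essentially unique extension to $\Rep L$, namely
\begin{equation}\label{ext}
F(E)=F(E\ot\theta^N)\ot F(\theta)^{-N},\qquad N\gg 0.
\end{equation}
The tensor structure is obtained by moving $F(\theta)^{-N}$ to the right by
means of $c$. It does not depend on $N$, since the flip of $\theta\ot\theta$ is
the identity, and it is associative by the hexagon identity.

\section{The exchange construction}

\subsection{Exchange data}

Let $H$ be a closed subgroup with $S\subseteq H\subseteq L$, and let
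$E\mapsto\un E$ be an exact tensor functor $\Rep H\rightarrow\cV$. We identify
$\un{E\ot E'}$ with $\un E\ot\un{E'}$, and write $\un f$ for the image of a map
$f$. In \S\S 3--4, $c$ denotes the image of the flip under this functor.

An $H$-map $\rho:\,E\rightarrow\g$ gives action maps
$\rho_V:\,E\ot V\rightarrow V$. For a morphism
$D:\,\un E\ot Y\rightarrow Y$ in $\cV$, we put
\begin{equation}\label{diag}
D^V=\un{\rho_V}\ot 1+(1\ot D)(c\ot 1):\
\un E\ot\un V\ot Y\rightarrow\un V\ot Y.
\end{equation}
The commutator of two such morphisms is
$$[D,D']=D(1\ot D')-D'(1\ot D)(c\ot 1).$$
The mixed terms in $[D^V,D'^V]$ cancel, so that
\begin{equation}\label{com}[D^V,D'^V]=[D,D']^V,\end{equation}
where $[D,D']$ is taken together with the map $[\rho,\rho']$.

Let $\gk$ be a Lie algebra in $\Rep H$. A \emph{$\gk$-module in $\cV$} is a
morphism $D:\,\un\gk\ot Y\rightarrow Y$ for which $[D,D]$ is the action of the
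bracket. Equivalently, $Y$ is a left module over the algebra $\un{U(\gk)}$.
Then $Y\ot X$ is a module through $D\ot 1$, for any $X\in\cV$. If
$\rho:\,\gk\rightarrow\g$ is a homomorphism, $\un V\ot Y$ is a module through
$D^V$.

\begin{definition}\label{ed}
An exchange datum consists of the following\emph{:}
\begin{enumerate}[\emph(i\emph)]
\item A closed subgroup $S\subseteq H\subseteq L$ and an exact tensor functor
$E\mapsto\un E$ on $\Rep H$, whose restriction to $\Rep L$ is a dynamical
twist.
\item A Lie algebra $\gk$ in $\Rep H$ and an equivariant homomorphism
$\rho:\,\gk\rightarrow\g$, whose kernel is central and fixed pointwise by $H$.
We write $\gk=\gk_-\oplus\gk_0\oplus\gk_+$ according to the sign of the degree.
\item A $\gk_0$-module structure $\chi:\,\un{\gk_0}\rightarrow\one$ on $\one$
such that, for every $L$-module $E$,
\begin{equation}\label{mm}\chi\ot 1=\un{\rho_E}+(1\ot\chi)c
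\qquad\text{on }\ \un{\gk_0}\ot\un E.\end{equation}
\end{enumerate}
The datum is reduced if the functor in \emph{(i)} is minimal, $\gk$ is
generated by $\gk_\pm$, and $\chi$ is injective on $\un{\Ker\rho}$.
\end{definition}

In a reduced datum, $\dim\Ker\rho\leq 1$. We identify $\gk_\pm$ with their
images in $\gu_\pm$. When $H$ acts trivially on $\gk_0$, $\chi$ is a family of
linear forms $\chi_\la$, and \eqref{mm} says that
$\chi_{\la+\beta}=\chi_\la+\beta\circ\rho$.

\begin{remark}
The functor in (i) is not really dynamical. Since $S$ is central in $L$,
$E\mapsto\un E_{00}$ is an ordinary fiber functor on $\Rep(L/S)$. Let $B$ be
the corresponding twisted function algebra. By Ostrik's theorem \cite{o}, the
twist of $L$ is recovered from the category of $L$-equivariant $B$-modules. In
these terms, $\chi$ is a quantum moment map from $\gk_0$ to a quotient of $B$.
We will not use this description.
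\end{remark}

Let $\gk_+$ act by zero on $\one$, and let $M$ be the $\gk$-module induced from
$\gk_0\oplus\gk_+$. We call it the \emph{Verma module}. As a $\gk_-$-module,
$M=\un{U(\gk_-)}$. Since $U(\gk_+)^\ast$ is cofree, there is a unique
$\gk_+$-linear morphism
$$M\rightarrow\un{U(\gk_+)^\ast}$$
that is the identity in degree zero. This is the Shapovalov map. We call the
datum \emph{nonsingular} if it is invertible, and then denote its inverse by
$g$.

We write $\alpha_W:\,U(\gk_-)\ot W\rightarrow W$ for the action, and define
$\delta_V:\,V\rightarrow V\ot U(\gk_+)^\ast$ by $\delta_V(v)(x)=vx$.

\begin{proposition}\label{fw}
For a nonsingular exchange datum, the functor $V\mapsto\un V$ on $\Rep G$, with
the tensor structure
\begin{equation}\label{j}
J_{V,W}=(1\ot\un{\alpha_W})(1\ot g\ot 1)(\un{\delta_V}\ot 1),
\end{equation}
is a dynamical twist.
\end{proposition}

We call it the \emph{exchange twist} of the datum. The proof is that of
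\cite{ev3}; for the inverse Shapovalov form, cf.\ \cite{al,ee}.

\begin{proof}
As a $\gk_+$-module, $\un V\ot M$ is isomorphic to $\un{V\ot U(\gk_+)^\ast}$.
Hence the largest subobject annihilated by $\gk_+$ is the image of
$(1\ot g)\un{\delta_V}$. It is preserved by $\gk_0$ and projects isomorphically
onto $\un V\ot\one$. On the latter, $\gk_0$ acts by $\chi\ot 1$, in view of
\eqref{mm}. Thus $(1\ot g)\un{\delta_V}$ extends to a $\gk$-linear morphism
$$\Phi_V:\,M\ot\un V\rightarrow\un V\ot M.$$
Moreover, every $\gk$-linear morphism $M\ot X\rightarrow\un V\ot M$ equals
$\Phi_V(1\ot f)$ for a unique $f:\,X\rightarrow\un V$. We may therefore define
$J_{V,W}$ by
\begin{equation}\label{mul}
(1\ot\Phi_W)(\Phi_V\ot 1)=\Phi_{V\ot W}(1\ot J_{V,W}).
\end{equation}
Composing three intertwiners in two ways gives the twist equation. Taking the
degree zero part of $M$ in the source and target of \eqref{mul} gives
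\eqref{j}. This operator is unipotent, hence invertible.
\end{proof}

\subsection{The classification}

We can now state our main result.

\begin{theorem}\label{main}
Every dynamical twist of $G$ over $S$ is gauge equivalent to the exchange twist
of a reduced nonsingular exchange datum. Two such data give gauge equivalent
twists if and only if they are isomorphic after conjugation by an element of
$L$.
\end{theorem}

Non-reductive algebras and central extensions cannot be avoided, as the
following example shows.

\begin{example}
Let $G=\mathrm{SL}(3)$ and $H=S=\{\operatorname{diag}(t,t^{-1},1)\}$, with the
obvious functor on $\Rep S$. Let $\gk$ be the semidirect product of
$\mathrm{sl}(2)$ and the three-dimensional Heisenberg algebra. It maps onto
$\mathrm{sl}(2)\ltimes\C^2\subseteq\mathrm{sl}(3)$, with a one-dimensional
kernel $\C z$. Put $\chi_\la(z)=1$ and $\chi_\la(h)=\nu+\la$, where $h$ is the
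coroot of $\mathrm{sl}(2)$. A Verma module for $\gk$ is the tensor product of
the oscillator module and a Verma module for $\mathrm{sl}(2)$. The datum is
thus nonsingular exactly when $\nu\notin\frac12+\Z$.
\end{example}

\section{Proof of the classification}

\subsection{A triangular form}

Our first task is to find the canonical gauge.

\begin{proposition}\label{nf}
Let $F$ be a dynamical twist of $G$. There exist a dynamical twist
$E\mapsto\un E$ of $L$ and a morphism $g:\,\un{U_+^\ast}\rightarrow\un{U_-}$,
equal to the identity in degree zero, such that $F$ is isomorphic to
$V\mapsto\un V$ with the tensor structure \eqref{j}. Here $\alpha_W$ and
$\delta_V$ refer to $U_\pm$. The pair is determined by $F$ up to isomorphism.
\end{proposition}

It is often convenient to replace $g$ by $\jmath=(1\ot g)\un{\coev}$, where
$\coev$ is the canonical element of $U_+\ot U_+^\ast$. Thus
$\jmath:\,\one\rightarrow\un{U_+}\ot\un{U_-}$ is a formal sum of terms of
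increasing depth, and \eqref{j} reads
\begin{equation}\label{jj}
J_{V,W}=\un m\,(1\ot\jmath\ot 1),\qquad m(v\ot x\ot y\ot w)=vx\ot yw.
\end{equation}

\begin{proof}
We suppress the tensor structure of $F$ and proceed in four steps.

\emph{The twist of $L$.}
For $E\in\cD$ homogeneous of degree $d$, let $\un E$ be the degree $d$ part of
$F(V(E))$. We use $\iota$ and $\pi$ also for its inclusion and projection. If a
$G$-module $W$ has no degree above $d$, it is the direct sum of $V(W_d)$ and a
module with lower degrees. Hence the degree $d$ part of $F(W)$ is $\un{W_d}$,
naturally in $W$. Taking $W=V(E)\ot V(E')$, we see that $E\mapsto\un E$ is a
tensor functor on $\cD$. The object $\un\theta$ has a single weight and
one-dimensional components in that weight, so it is invertible. By \eqref{ext},
we obtain a dynamical twist of $L$.

\emph{The gauge.}
Consider $G$-maps
$$\phi:\,V(E)\rightarrow V\ot V(E'),\qquad
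\psi:\,V(D')\ot V\rightarrow V(D),$$
where $\deg E-\deg E'=\deg D-\deg D'=a$. Their expectation values are
$$\lx\phi\rx=(1\ot\pi)\phi\iota:\,E\rightarrow V_a\ot E',\qquad
\lx\psi\rx=\pi\psi(\iota\ot 1):\,D'\ot V_a\rightarrow D.$$
We define $\lx F\phi\rx$ and $\lx F\psi\rx$ by the same formulas.

The source and target of $(\psi\ot 1)(1\ot\phi)$ have the same top degree. On
the top, $\phi$ produces only vectors of degree at least $a$ in $V$, while
$\psi$ kills $D'\ot V_b$ for $b>a$. The map on tops is therefore
$(\lx\psi\rx\ot 1)(1\ot\lx\phi\rx)$. This argument uses only the grading, so it
applies equally after $F$. By the first step,
\begin{equation}\label{key}
(\lx F\psi\rx\ot 1)(1\ot\lx F\phi\rx)
=(\un{\lx\psi\rx}\ot 1)(1\ot\un{\lx\phi\rx}).
\end{equation}

Take $E'=D'=\theta^N$, $E=V_a\ot\theta^N$ and $D=\theta^N\ot V_a$. For large
$N$, \eqref{prv} provides maps $\phi_0$ and $\psi_0$ whose expectation values
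are identities. Since $\un\theta$ is invertible, we may write
$$\lx F\phi_0\rx=u\ot 1,\qquad \lx F\psi_0\rx=1\ot u',$$
with $u:\,\un{V_a}\rightarrow F(V)_a$ and $u'$ in the opposite direction. By
\eqref{key}, $u'u=1$. The two objects have components of the same finite
dimension, so $u$ is invertible. Summing over $a$ gives
$u_V:\,\un V\rightarrow F(V)$. Applying \eqref{key} to $\psi_0$ and an
arbitrary $\phi$, we get
\begin{equation}\label{u}
\lx F\phi\rx=(u_V\ot 1)\un{\lx\phi\rx}.
\end{equation}
This identity characterizes $u_V$. It shows that $u_V$ is independent of $N$
and natural in $V$. We transport the tensor structure of $F$ to
$J_{V,W}=u_{V\ot W}^{-1}(u_V\ot u_W)$.

\emph{Tops and bottoms.}
We claim that, for any $V$ and any homogeneous $D\in\cD$,
\begin{equation}\label{triv}
J_{V(D),V}=1\ \text{ on }\un D\ot\un V,\qquad
J_{V,V(D)^\ast}=1\ \text{ on }\un V\ot\un{D^\ast}.
\end{equation}
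For the first statement, let $\phi$ be the restriction of $1\ot\phi_0$ to
$V(D\ot E)\subseteq V(D)\ot V(E)$. Then $\lx F\phi\rx=\iota\ot u_V\ot 1$. By
\eqref{u}, $u_{V(D)\ot V}=\iota\ot u_V$ on $\un D\ot\un{V_a}$. The case $V=\C$
shows that $\iota=u_{V(D)}$ on $\un D$.

For the second statement, let $\phi$ be the composition of $\phi_0$, the
insertion of $\coev:\,\C\rightarrow V(D)^\ast\ot V(D)$ to the right of $V$, and
the projection $V(D)\ot A_N\rightarrow V(D\ot\theta^N)$. Then
$$\lx F\phi\rx=(1\ot\lx F\coev\rx\ot 1)\lx F\phi_0\rx.$$
Apply \eqref{u} to all three expectation values. We find that
$u_{V\ot V(D)^\ast}$ and $u_V\ot u_{V(D)^\ast}$ agree after composition with
$\one\rightarrow\un{D^\ast}\ot\un D$. By duality, they agree on
$\un{V_a}\ot\un{D^\ast}$.

\emph{The triangular form.}
Using \eqref{free} and the invertibility of $\un\theta$, choose
$\jmath^N:\,\one\rightarrow\un{U_+}\ot\un{U_-}$ such that \eqref{jj} holds for
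$J_{A_N^\ast,A_N}$ on $\un{\theta^{-N}}\ot\un{\theta^N}$. Let $V$, $W$ be
arbitrary, and fix degrees $a$, $b$. For large $N$, \eqref{prv} gives $G$-maps
$$f:\,V(E)\ot A_N^\ast\rightarrow V,\qquad
f':\,A_N\ot V(E')^\ast\rightarrow W,$$
which map $E\ot\theta^{-N}$ isomorphically onto $V_a$ and
$\theta^N\ot E'^\ast$ isomorphically onto $W_b$. On the product of the four
factors, the twist equation gives
$$J_{12,34}\,J_{12}\,J_{34}=J_{1,234}\,J_{23,4}\,J_{23}.$$
Restrict this to $\un E\ot\un{\theta^{-N}}\ot\un{\theta^N}\ot\un{E'^\ast}$. By
\eqref{triv}, it reduces to $J_{12,34}=J_{23}$. Now apply $\un{f\ot f'}$. Since
$\gu_+$ kills $E$ and $\gu_-$ kills $E'^\ast$, we have
$$f(e\ot px)=f(e\ot p)x,\qquad f'(yp'\ot e')=yf'(p'\ot e')$$
for $x\in U_+$, $y\in U_-$, $e\in E$, $e'\in E'^\ast$, $p\in A_N^\ast$ and
$p'\in A_N$. Hence \eqref{jj} holds for $J_{V,W}$ with $\jmath^N$, for all
large $N$. Taking $V=A_K^\ast$ and $W=A_K$, we see that $\jmath^N$ stabilizes
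in each depth. The limit is the required $\jmath$. Its depth zero term is the
identity by \eqref{triv}.

All the constructions are functorial in $F$. Suppose that $F$ already has the
form \eqref{jj}. Then $J=1$ on products of tops and
$(1\ot\pi)J=1\ot\pi$. The first two steps therefore return the given twist of
$L$ and $u=1$, and the last step returns the given $\jmath$. This proves the
uniqueness.
\end{proof}

\subsection{Intertwiners}

We keep $F$ in the form of Proposition \ref{nf}. Applying Lemma \ref{sup}, we
extend $E\mapsto\un E$ to a minimal functor on $\Rep H$. The morphism $g$ is a
candidate for an inverse Shapovalov map, so we look for intertwiners on its
source and target. Define
\begin{align*}
\Phi_V&=\un{\alpha_{V\ot U_-}}\,\big(1\ot(1\ot g)\un{\delta_V}\big):\
\un{U_-}\ot\un V\rightarrow\un V\ot\un{U_-},\\
\Phi'_V&=\un{m'}\,(1\ot\jmath\ot 1):\
\un{U_+^\ast}\ot\un V\rightarrow\un V\ot\un{U_+^\ast},
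\end{align*}
where $m'(\xi\ot x\ot y\ot v)\in V\ot U_+^\ast$ is the map
$$k\mapsto\xi(xk_{(1)})\,(yv)k_{(2)},\qquad k\in U_+,$$
in Sweedler notation. In the source, we let $\gu_-$ and $\gu_+$, respectively,
act on the first factor. In the target they act as in \eqref{diag}.

\begin{lemma}\label{int}
The morphism $\Phi_V$ is $\gu_-$-linear and satisfies \eqref{mul}. The morphism
$\Phi'_V$ is $\gu_+$-linear and equals $\un{\delta_V}$ on $\one\ot\un V$.
Moreover,
\begin{equation}\label{gi}\Phi_V(g\ot 1)=(1\ot g)\Phi'_V.\end{equation}
\end{lemma}

\begin{proof}
The linearity of $\Phi_V$ holds by definition. It suffices, then, to check
\eqref{mul} on $\one\ot\un V\ot\un W$. By \eqref{free}, it is there the twist
equation for $V$, $W$, $A_N$, evaluated on the top of $A_N$ with $N$ large.

An element $z\in\gu_+$ acts on $f\in V\ot U_+^\ast$ by
$(zf)(k)=f(kz)-f(k)z$. This gives
$z\,m'(\xi\ot x\ot y\ot v)=m'(z\xi\ot x\ot y\ot v)$, so $\Phi'_V$ is linear. If
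$\xi$ is the counit, only the depth zero term of $\jmath$ contributes, and we
get $\un{\delta_V}$.

Finally, evaluate the twist equation for $A_N^\ast$, $V$, $A_N$ on
$\un{\theta^{-N}}\ot\un V\ot\un{\theta^N}$ and let $N$ grow. By \eqref{free},
$$(\Psi_V\ot 1)(1\ot\jmath)=(1\ot\Phi_V)(\jmath\ot 1):\
\un V\rightarrow\un{U_+}\ot\un V\ot\un{U_-}.$$
Here $\Psi_V$ is $\jmath\ot 1\ot 1$ followed by the image of
$x\ot y\ot v\ot k\mapsto xk_{(1)}\ot(yv)k_{(2)}$. Substituting
$\jmath=(1\ot g)\un{\coev}$ and pairing the first factor with $\un{U_+^\ast}$
gives \eqref{gi}.
\end{proof}

Let $M\subseteq\un{U_-}$ be the image of $g$. By \eqref{gi}, the maps $\Phi_V$
restrict to $M$ and descend to $\un{U_-}/M$. If $E$ is the top of $V=V(E)$,
then $\delta_V(e)=e\ot 1$ for $e\in E$. Consequently,
\begin{equation}\label{top}
\Phi_{V(E)}\big|_{\un{U_-}\ot\un E}\ \text{ is the image of }\
k\ot e\mapsto k_{(1)}e\ot k_{(2)}.
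\end{equation}

Let $Y$ be one of $\un{U_+^\ast}$, $\un{U_-}$, $M$, $\un{U_-}/M$, and write
$\Phi_V$ for the corresponding maps in all cases. Let $E$ be an $H$-module and
$\rho:\,E\rightarrow\g$ an $H$-map. We call $D:\,\un E\ot Y\rightarrow Y$ a
\emph{derivation over $\rho$} if
\begin{equation}\label{der}\Phi_V(D\ot 1)=D^V(1\ot\Phi_V)\qquad\text{for all }V.
\end{equation}
When $\rho=0$, this makes sense also for $D:\,\un E\ot Y\rightarrow Y'$, and we
say that $D$ \emph{intertwines}. By Lemma \ref{int}, $\gu_-$ acts on $\un{U_-}$
and $\gu_+$ acts on $\un{U_+^\ast}$ by derivations. The following form of
Schur's lemma is our main tool.

\begin{lemma}\label{schur}
Let $D:\,\un E\ot\un{U_+^\ast}\rightarrow Y$ intertwine.
\begin{enumerate}[\emph(i\emph)]
\item If $D$ vanishes on $\un E\ot\one$, then $D=0$.
\item If $Y=\un{U_-}$, then $D=\un\ep\ot g$ for an $H$-invariant linear form
$\ep$ on $E$. In particular, $D=0$ if $E$ has no part of degree zero.
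\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), \eqref{der} and Lemma \ref{int} give
$(1\ot D)(c\ot 1)(1\ot\un{\delta_V})=0$. Take $V=A_N^\ast$ and restrict to its
bottom. By \eqref{free}, in each depth at most $N$ the map $\delta_V$ is then
the coevaluation for the corresponding part of $U_+$. By duality, $Dc=0$ in
that depth. Since $N$ is arbitrary, $D=0$.

For (ii), let $D_0:\,\un E\rightarrow\un{U_-}$ be the restriction of $D$ to
$\un E\ot\one$. On the top $E'$ of $V(E')$, \eqref{der} reads
$$\Phi_{V(E')}(D_0\ot\iota)=(\iota\ot D_0)c.$$
Take $E'=\theta^N$ with $N$ large, and apply the counit of $U_-$. By
\eqref{top} and \eqref{free}, $D_0$ takes values in $\one$. The same equation
now says that $D_0$ commutes with $c$ for all $E'\in\cD$. It therefore does so
for all $L$-modules, and $D_0=\un\ep$ by minimality. Apply (i) to
$D-\un\ep\ot g$.
\end{proof}

\subsection{The Lie algebra}

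We first identify the two nilpotent parts.

\begin{lemma}\label{kpm}
There are $H$-stable subalgebras $\gk_\pm\subseteq\gu_\pm$ such that
$M=\un{U(\gk_-)}$ and $g$ induces an isomorphism
$\un{U(\gk_+)^\ast}\rightarrow M$.
\end{lemma}

\begin{proof}
Let $M^a$ be the part of $M$ of depth $a$. Projecting \eqref{top} onto the top
gives
\begin{equation}\label{st}
c(M^a\ot\un E)\subseteq\un E\ot M^a,\qquad E\in\cD.
\end{equation}
We prove by induction on $a$ that $M^a$ is stable. By \eqref{mul} and
\eqref{rig}, $\Phi_V$ maps $M\ot\un V$ isomorphically onto $\un V\ot M$. Take
$V=A_1$, with part $A^b$ in depth $b$. Then
$$\bigoplus_{b\leq a}M^b\ot\un{A^{a-b}}\simeq
\bigoplus_{b\leq a}\un{A^{a-b}}\ot M^b.$$
All components are finite-dimensional. The terms with $b<a$ are isomorphic in
pairs, by the induction hypothesis. Hence
$M^a\ot\un\theta\simeq\un\theta\ot M^a$, and \eqref{st} is an equality for
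$E=\theta$. It follows that \eqref{st} holds for $\theta^{-1}$, and thus for
all $L$-modules. This completes the induction.

By minimality, $M=\un K$ for an $H$-submodule $K\subseteq U_-$. Using
\eqref{top} with $E=\theta^N$, we find that $\Delta K\subseteq U_-\ot K$. As
$U_-$ is cocommutative, $K$ is a subcoalgebra. Put $\gk_-=K\cap\gu_-$, and
consider
$$\un{\gk_-}\ot\un{U_+^\ast}\rightarrow\un{U_-}/M,$$
given by $1\ot g$ followed by multiplication. It intertwines, because the term
$\un{\rho_V}\ot 1$ in \eqref{der} takes values in $\un V\ot M$. It vanishes on
$\un{\gk_-}\ot\one$. By Lemma \ref{schur}\,(i), $\gk_-K\subseteq K$. Thus
$\gk_-$ is a subalgebra and $U(\gk_-)\subseteq K$. Conversely, the
Poincar\'e--Birkhoff--Witt symbol of an element of $K$ is recovered from its
iterated reduced coproduct, and so lies in the symmetric algebra of $\gk_-$.
Induction on the filtration degree gives $K=U(\gk_-)$.

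We have described the smallest subobject containing the second leg of $\jmath$.
For the first leg, note that $X\mapsto(X_{-\mu,-\la})$ is an involution of
$\cV$ that preserves weights and reverses tensor products. It takes $F$ to a
twist of the form \eqref{jj} for the cocharacter $-\gamma$, with the legs of
$\jmath$ interchanged and the antipode applied to each. By what we have proved,
the smallest subobject containing the first leg is $\un{U(\gk_+)}$, for some
$H$-stable subalgebra $\gk_+\subseteq\gu_+$. The kernel of $g$ is the
annihilator of this subobject.
\end{proof}

By Lemmas \ref{int} and \ref{kpm}, both $\gk_-$ and $\gk_+$ act on $M$ by
derivations. We are now in a position to prove the main theorem.

\begin{proof}[Proof of \emph{Theorem \ref{main}}]
Consider all triples $(E,\rho,D)$, where $D$ is a derivation of $M$ over
$\rho$. Applying Lemma \ref{schur}\,(ii) to $D(1\ot g)$, we see that $D$ equals
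$\un\ep\ot 1$ on $\un{\Ker\rho}\ot M$, for an invariant linear form $\ep$ on
$\Ker\rho$. Both $\rho$ and $D$ factor through $E/\Ker\ep$. Call the triple
faithful if $\Ker\ep=0$; in that case $\dim E\leq\dim\g+1$.

Let $(\hat\gk,\rho,D)$ be a faithful triple of maximal dimension. Every triple
has a unique map to $\hat\gk$ compatible with $\rho$ and $D$. For the
existence, take the faithful quotient of $\hat\gk\oplus E$. It contains
$\hat\gk$, and hence equals it. The uniqueness follows from faithfulness.

By \eqref{com}, $[D,D]$ is a derivation over $[\rho,\rho]$. It thus defines a
bracket $\hat\gk\ot\hat\gk\rightarrow\hat\gk$. By the uniqueness just noted,
this is a Lie bracket. By construction, $\rho$ is a homomorphism and $M$ is a
$\hat\gk$-module. The kernel of $\rho$ is fixed by $H$. It acts by
$\un\ep\ot 1$, and is therefore central.

We claim that $\rho$ identifies $\hat\gk_\pm$ with $\gk_\pm$. It is injective
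on $\hat\gk_\pm$, and the image contains $\gk_\pm$. On
$\un{\hat\gk_-}\ot\un{U_+^\ast}$, compare $D(1\ot g)$ with $\un\rho\ot g$
followed by multiplication in $\un{U_-}$. The difference intertwines, so it
vanishes by Lemma \ref{schur}\,(ii). Hence $\rho(\hat\gk_-)$ lies in
$U(\gk_-)\cap\gu_-=\gk_-$. In the same way, on
$\un{\hat\gk_+}\ot\un{U_+^\ast}$ the morphism $D(1\ot g)$ agrees with the action
of $\rho(\hat\gk_+)$ followed by $g$. Hence $\rho(\hat\gk_+)$ preserves
$\Ker g$. This means that $U(\gk_+)\rho(\hat\gk_+)\subseteq U(\gk_+)$, so
$\rho(\hat\gk_+)\subseteq\gk_+$.

Let $\gk$ be the subalgebra of $\hat\gk$ generated by $\gk_\pm$. The degree
zero part $\one$ of $M$ is killed by $\gk_+$ and preserved by $\gk_0$. This
defines $\chi$, which is injective on $\un{\Ker\rho}$ by faithfulness.
Restricting \eqref{der} to $\un{\gk_0}\ot\one\ot\un E$, where $E$ is the top of
$V(E)$, gives \eqref{mm} for $E\in\cD$. Let $d_E$ be the difference of the two
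sides of \eqref{mm}. Then
$$d_{E\ot E'}=d_E\ot 1+(1\ot d_{E'})(c\ot 1).$$
Taking $E'=\theta^N$, we see that $d_E=0$ for all $L$-modules $E$.

We have obtained a reduced exchange datum. Since $M=\un{U(\gk_-)}$ is free, it
is the Verma module. The inverse of $g:\,\un{U(\gk_+)^\ast}\rightarrow M$ is
$\gk_+$-linear and is the identity in degree zero, so it is the Shapovalov map.
The datum is thus nonsingular. By Propositions \ref{fw} and \ref{nf}, its
exchange twist is isomorphic to $F$.

It remains to prove the uniqueness. Conjugate data clearly give isomorphic
twists. Conversely, an exchange twist is in the form of Proposition \ref{nf}.
It therefore determines the twist of $L$ and the morphism $g$. By Lemma
\ref{sup}, it determines $H$ and the functor on $\Rep H$, up to conjugation by
$L$. The image and kernel of $g$ determine $\gk_\pm$. Finally, $\gk$ acts on
$M$ by derivations, and this triple is faithful since the datum is reduced.
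Hence $\gk$, together with $\rho$ and $\chi$, is identified with the subalgebra
of $\hat\gk$ generated by $\gk_\pm$.
\end{proof}

\section{Applications}

\subsection{Regular tori}

When $S$ contains a regular element of $G$, the group $L$ is a maximal torus
and the non-commutative coefficients disappear. If $\gk_0$ is abelian and
$\xi\in\gk_0^\ast$, we write $J_\gk(\xi)$ for the ordinary fusion matrix of
$\gk$, defined by Verma modules of highest weight $\xi$.

\begin{corollary}\label{reg}
Suppose that $L$ is a torus. Then every dynamical twist is gauge equivalent to
$$J(\la)=J_\gk(\nu+\la\circ\rho)\,\sigma.$$
Here $\sigma$ is a bicharacter on the character group of a closed subgroup
$S\subseteq H\subseteq L$, and $(\gk,\rho)$ is as in
\emph{Definition \ref{ed}\,(ii)}, with $\gk_0$ abelian and
$\rho(\gk_0)\subseteq\gs$. The weight $\nu\in\gk_0^\ast$ is such that the
Shapovalov form is non-degenerate at $\nu+\la\circ\rho$ for all $\la\in\La$. In
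particular, $J$ is a rational function of $\la$.
\end{corollary}

\begin{proof}
Take a reduced datum, and let $\hat H$ be the character group of $H$. The
functor on $\Rep H$ is given by a $2$-cocycle on $\hat H$ with values in the
functions $\La\rightarrow\C^\times$. By Shapiro's lemma, its class is
determined by the restriction to the kernel of $\hat H\rightarrow\La$. This
kernel is a direct summand, so the cocycle may be taken to be a bicharacter
$\sigma$ independent of $\la$.

The diagonalizable group $H$ acts trivially on $\Ker\rho$ and on $\gl$, hence
on $\gk_0$. Thus $\chi$ is a family of characters $\chi_\la$ of $\gk_0$. By
\eqref{mm}, $\chi_{\la+\beta|_S}=\chi_\la+\beta\circ\rho$ for every character
$\beta$ of $L$. It follows that $\rho(\gk_0)\subseteq\gs$ and
$\chi_\la=\nu+\la\circ\rho$. Since $[\gk_0,\gk_0]$ is killed by both $\rho$ and
$\chi$, it vanishes. For each $\la$, the maps in Proposition \ref{fw} are now
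the images of the usual ones, which are $H$-equivariant.
\end{proof}

The next corollary is the non-formal quantum counterpart of the classification
of classical dynamical $r$-matrices with zero coupling constant \cite{ev1}. For
a closed symmetric set of roots $\Delta'$, let $\g'$ be the semisimple
subalgebra generated by the corresponding root vectors, and let
$\gh'=\g'\cap\gs$.

\begin{corollary}\label{car}
Let $S$ be a maximal torus. Then the gauge classes of dynamical twists are in
bijection with the pairs $(\Delta',\nu)$, where $\Delta'$ is a closed symmetric
set of roots and $\nu\in\gh'^\ast$ satisfies
$\lx\nu,\alpha^\vee\rx\notin\Z$ for all $\alpha\in\Delta'$. The corresponding
twist is $J_{\g'}(\nu+\la)$.
\end{corollary}

\begin{proof}
In this case $H=S$, and we may take $\sigma=1$. The algebras $\gk_\pm$ are
spanned by root vectors. By nonsingularity, $U(\gk_-)$ and $U(\gk_+)^\ast$ have
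the same character, so their roots are opposite. Hence $\rho(\gk)=\g'$ for some
$\Delta'$. Central extensions of $\g'$ split and $\gk$ is generated by
$\gk_\pm$, so $\gk=\g'$. The Verma modules of all the highest weights $\nu+\la$
are irreducible exactly when $\nu$ satisfies the stated condition. The
bijectivity follows from Theorem \ref{main}.
\end{proof}

\subsection{Involutive $R$-matrices}

Let $V$ be an $n$-dimensional space with arbitrary weights in a vector space
$\gh^\ast$. Let $\La$ be the lattice that they generate, and let
$S\subseteq\mathrm{GL}(V)$ be the dual torus. Consider a weight zero solution
$R(\la)\in\operatorname{End}(V\ot V)$ to the QDYB equation on a coset of $\La$,
with $R_{21}R=1$. It defines actions of the symmetric groups on the tensor
powers of the object $(V[\la-\mu])$ of $\cV$. We say that $R$ is of
\emph{$\mathrm{GL}(n)$ type} if, for each $j$, the image of the $j$-th
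antisymmetrizer has components of dimension $\dim(\bigwedge^jV)[\la-\mu]$.

\begin{corollary}
Every such solution of $\mathrm{GL}(n)$ type is gauge equivalent to
$J_{21}^{-1}J$, where $J$ is an exchange twist of $\mathrm{GL}(V)$ over $S$. If
the weights of $V$ are distinct, $J$ is as in \emph{Corollary \ref{reg}}.
\end{corollary}

\begin{proof}
The antisymmetrizer on $n+1$ factors vanishes. By Schur--Weyl duality, $R$
defines a tensor functor on polynomial representations. The image of the
determinant is invertible, so the functor extends to $\Rep\mathrm{GL}(V)$ as in
\eqref{ext}. It has the correct dimensions, since the exterior powers and the
inverse determinant generate the representation ring. Now apply Theorem
\ref{main}.
\end{proof}

\subsection{Self-duality}

Finally, we return to the question raised in the introduction. The hypothesis
on $S$ below holds whenever $G$ is simple and $S\neq 1$.

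\begin{theorem}\label{sd}
Let $G$ be semisimple, and suppose that $S$ is not contained in a proper
connected normal subgroup. A dynamical twist of $G$ over $S$ is self-dual if
and only if $S$ is a maximal torus and the twist is gauge equivalent to
$J_\g(\nu+\la)$, where $\lx\nu,\alpha^\vee\rx\notin\Z$ for all roots $\alpha$.
\end{theorem}

\begin{proof}
Let $F$ be self-dual, and write it as the exchange twist of a reduced datum.
The braiding of $F$ is $c^F=J_{W,V}^{-1}\,c\,J_{V,W}$. The subspace
$\mathfrak m=\rho(\gk)+\operatorname{Lie}H$ of $\g$ is preserved by $H$ and by
$\gk_\pm$. By \eqref{j}, $\un{\mathfrak m}$ is a stable subobject of $F(\g)$.
Since $F$ is minimal, $\mathfrak m$ is an ideal. It contains $\gs$, so
$\mathfrak m=\g$ and $\gk_\pm=\gu_\pm$. The algebras $\gu_\pm$ generate $\g$,
and central extensions of $\g$ split. Hence $\gk=\g$ and $\gk_0=\gl$.

Next we show that $E=[\gl,\gl]$ vanishes. Let $C=\sum x_i\ot x^i$ be the
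Casimir tensor for the Killing form of $E$. Then
$\kappa=(\chi\ot\chi)\un C$ is an endomorphism of $\one$, that is, a function
on $\La$. The two sides of \eqref{mm} are two actions of $\gl$ on $\un E$.
Evaluating $C$ in each of them gives
$$\kappa\ot 1=1+2(1\ot\chi)\un t+1\ot\kappa,\qquad
t(e)=\sum_i[x_i,e]\ot x^i.$$
Since $\un E$ has weight zero, $\kappa\ot 1=1\ot\kappa$, so that
$1+2(1\ot\chi)\un t=0$. Take the categorical trace over $E$ on the left. The
second term gives $2\chi$ applied to the image of
$\sum_i\operatorname{tr}(\operatorname{ad}x_i)\,x^i=0$. We conclude that
$\dim E=0$.

Thus $L$ is a torus. By the proof of Corollary \ref{reg},
$\gl=\rho(\gk_0)\subseteq\gs$. Hence $S$ is maximal, and Corollary \ref{car}
shows that $F$ has the stated form.

For completeness, we check the converse; cf.\ \cite{ev3,r}. Let $N$ be a stable
subobject of $F(V)$, so that $N_{\la\mu}\subseteq V[\la-\mu]$. Let $w$ be a
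highest weight vector of regular dominant weight $\beta$. By \eqref{j},
$$c^F(w\ot v)=J^{-1}(v\ot w)=v\ot w+\sum_i\kappa_i\,e_iv\ot f_iw+\dotsm,$$
where $e_i$, $f_i$ are the Chevalley generators, all $\kappa_i\neq 0$, and the
omitted terms have other weights in the second factor. Hence
$$N_{\la\mu}\subseteq N_{\la+\beta,\mu+\beta},\qquad
e_iN_{\la\mu}\subseteq N_{\la+\beta,\mu+\beta-\alpha_i}.$$
Lowest weight vectors give a similar inclusion for $f_i$. It follows that
$V'=\sum N_{\la\mu}$ is a submodule, and that $N$ agrees with $F(V')$ for all
sufficiently dominant $\mu$. Put $q(\mu)=\sum_\la\dim(F(V')/N)_{\la\mu}$. Since
$F(V')/N$ commutes with each $F(W)$,
$$\sum_\beta\dim W[\beta]\,q(\mu+\beta)=\dim W\,q(\mu).$$
A non-negative solution which vanishes at one point vanishes identically. Thus
$N=F(V')$, and $F$ is minimal.
\end{proof}

\end{document}
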